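\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\H{\mathbb H}\def\E{\mathbb E}\def\P{\mathbb P}
\def\F{\mathscr F}\def\B{\mathscr B}
\def\<{\langle}\def\>{\rangle}\def\d{{\rm d}}\def\e{{\rm e}}\def\i{{\rm i}}
\def\vv{\varepsilon}\def\si{\sigma}\def\var{{\rm var}}

\title{\bf Harnack Inequalities and the Strong Feller Property for Ornstein-Uhlenbeck Semigroups with Jump}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Harnack inequality of Ouyang, R\"ockner and Wang for L\'evy driven O-U semigroups uses only the Gaussian part of the noise, and is equivalent to the strong Feller property when there are no jumps. We extend this equivalence, in Hilbert spaces and with the same form of the exponent, to a class of noises containing all symmetric stable ones, of any index and with any spectral measure. In finite dimensions and for arbitrary L\'evy noise, we give an explicit necessary and sufficient condition for the Harnack and log-Harnack inequalities with quadratic exponent. Examples show that the hypotheses cannot be dropped.
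\end{abstract}

\section{Introduction}

The purpose of this paper is to determine when the jumps of a L\'evy noise produce a Harnack inequality of the type introduced in \cite{W97}. On a real separable Hilbert space $\H$, consider
$$\d X_t=AX_t\,\d t+\d Z_t,$$
where $A$ generates a $C_0$-semigroup $(T_t)$ and $Z$ is a L\'evy process with Gaussian covariance $R$ and L\'evy measure $M$. The transition semigroup is
\begin{equation}\label{Me}
P_tf(x)=\int_\H f(T_tx+z)\,\mu_t(\d z),\qquad f\in\B_b(\H),
\end{equation}
where $\mu_t$ is infinitely divisible with Gaussian covariance $R_t=\int_0^tT_sRT_s^*\d s$ and L\'evy measure $M_t=\int_0^tM\circ T_s^{-1}\d s$ on $\H\setminus\{0\}$. Cylindrical noises are allowed, provided $\mu_t$ is a measure on $\H$. We write $\B_b^+(\H)$ for the nonnegative bounded measurable functions.

We start from the following result, which improves \cite{RW03}. Let $\|\Gamma_tx\|=\inf\{\|z\|:R_t^{1/2}z=T_tx\}$, with $\inf\emptyset=\infty$.

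\begin{thm}[\cite{ORW}]\label{T0}
For $t>0$, $\alpha>1$, $x,y\in\H$ and $f\in\B_b^+(\H)$,
\begin{equation}\label{ORW}
(P_tf(x))^\alpha\le\exp\Big[\frac{\alpha\|\Gamma_t(x-y)\|^2}{2(\alpha-1)}\Big]P_tf^\alpha(y).
\end{equation}
If $M=0$, then $P_t$ is strong Feller if and only if $\Gamma_t$ is bounded.
\end{thm}

The constant in \eqref{ORW} does not depend on $M$, and for pure jump noise it is infinite unless $T_tx=T_ty$. Later work treats jump noises with a special structure. In $\R^d$ there are Harnack inequalities for rotationally invariant stable noise \cite{JW,CW}, for L\'evy measures with a regular absolutely continuous lower bound \cite{W14}, and for cylindrical stable noise \cite{WZ}. Dimension-free inequalities were obtained by subordination in \cite{GRW,WW}. For stable index $\gamma$, the inequality with powers in \cite{WW} requires $\gamma>1$, and its exponent has an extra term of order $\|x-y\|^{\gamma/(\gamma-1)}$.

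We shall show that the strong Feller property alone gives an inequality of exactly the Gaussian form, under the following assumption on the small jumps.

\medskip\noindent{\bf (H)} \emph{There is $c\in(0,1)$ such that each $M_t$ is the sum of a finite measure and a measure $M_t^0$ with}
\begin{equation}\label{HH}
M_t^0(cB)\ge2M_t^0(B),\qquad M_t^0(-B)\ge cM_t^0(B)\qquad\text{\emph{for all Borel sets }}B.
\end{equation}

We call these conditions \emph{scaling} and \emph{balance}. They are preserved by linear maps, so (H) holds if $M$ satisfies them for subsets of the unit ball. This covers $M=0$, as well as all measures given near the origin, in polar coordinates, by $q(r,u)r^{-1-\gamma}\d r\,\Sigma(\d u)$. Here $\gamma\in(0,2)$, $q$ is bounded away from $0$ and $\infty$, and $\Sigma$ is any finite symmetric measure on the unit sphere, possibly atomic or degenerate. Symmetric stable cylindrical noises also satisfy (H). Nothing is assumed about $A$ or $R$.

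\begin{thm}\label{T1}
Assume {\bf (H)}. The following statements are equivalent.
\begin{enumerate}
\item[$(1)$] $P_t$ is strong Feller for every $t>0$.
\item[$(2)$] For every $t>0$ there is $C_t<\infty$ such that for all $\alpha>1$, $x,y\in\H$ and $f\in\B_b^+(\H)$,
\begin{equation}\label{H1}
(P_tf(x))^\alpha\le\exp\Big[\frac{\alpha C_t\|x-y\|^2}{2(\alpha-1)}\Big]P_tf^\alpha(y).
\end{equation}
\item[$(3)$] For every $t>0$ there are $\alpha>1$ and $C<\infty$ such that
\begin{equation}\label{H2}
(P_tf(x))^\alpha\le\e^{C\|x-y\|^2}P_tf^\alpha(y),\qquad x,y\in\H,\ f\in\B_b^+(\H).
\end{equation}
\item[$(4)$] For every $t>0$ there is $C<\infty$ such that
\begin{equation}\label{LH}
P_t\log f(x)\le\log P_tf(y)+C\|x-y\|^2,\qquad x,y\in\H,\ 1\le f\in\B_b(\H).
\end{equation}
\end{enumerate}
Moreover, there is $N_0$, depending only on $c$, such that if $P_{t_0}$ is strong Feller for one $t_0>0$, then \eqref{H1} holds for all $t\ge N_0t_0$.
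\end{thm}

Thus every strong Feller theorem for linear equations with symmetric stable noise, such as those in \cite{PZ,WW,Bo}, yields \eqref{H1}, also when $\gamma\le1$. If a Gaussian part is present, the jumps lower the constant of Theorem \ref{T0}.

\begin{cor}\label{C1}
Assume {\bf (H)}, and suppose that the semigroup obtained by setting $R=0$ is strong Feller for all $t>0$. Let $C_t$ be its constant in \eqref{H1}. Then \eqref{ORW} holds with $\|\Gamma_t(x-y)\|^2$ replaced by
$$\inf_{h\in\H}\big\{\|\Gamma_t(x-y-h)\|^2+C_t\|h\|^2\big\}.$$
This quantity is always finite, and is strictly smaller than $\|\Gamma_t(x-y)\|^2$ unless the latter is zero.
\end{cor}

One would like Theorem \ref{T1} to hold for all L\'evy noises and at each fixed time. This is false: Section 5 shows that neither condition in \eqref{HH} can be omitted, and that one cannot take $N_0=1$. In finite dimensions, however, the correct condition for arbitrary noise can be identified. Let
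$$\psi_t(\xi)=-\log|\hat\mu_t(\xi)|=\tfrac12\<R_t\xi,\xi\>+\int(1-\cos\<\xi,z\>)M_t(\d z).$$

\begin{thm}\label{T2}
Let $\H=\R^d$, and let $A$ and $Z$ be arbitrary. Each of the statements $(3)$ and $(4)$ of Theorem $\ref{T1}$ is equivalent to each of the following.
\begin{enumerate}
\item[$(5)$] For every $t>0$ and every $\alpha>1$, \eqref{H2} holds with some $C<\infty$.
\item[$(6)$] For every $t>0$,
\begin{gather}
\lim_{\|\xi\|\to\infty}\psi_t(\xi)/\log\|\xi\|=\infty,\label{HW}\\
\<R_t\xi,\xi\>+M_t(\{z:\<\xi,z\>>0\})>0\quad\text{for all }\xi\ne0.\label{Co}
\end{gather}
\end{enumerate}
If the restriction of $M$ to the unit ball is balanced, then these statements are also equivalent to $(2)$, and to the validity of \eqref{HW} for all $t>0$.
\end{thm}

Condition \eqref{HW} is the Hartman-Wintner condition \cite{HW}, which was used for gradient estimates of $P_t$ in \cite{SW}. Condition \eqref{Co} says that the range of $R_t$ and the support of $M_t$ generate $\R^d$ as a convex cone. For $M=0$ both reduce to the boundedness of $\Gamma_t$.

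We do not estimate $C_t$ as $t\to0$; for their particular noises, the papers cited above give explicit rates. Nor do we obtain a criterion for arbitrary noise in infinite dimensions.

To prove \eqref{H1} we establish the Hamilton type estimate (cf.\ \cite{Ha}) $\|\nabla\log P_tf\|\le C\sqrt L$ for $\e^{-L}\le f\le1$. The strong Feller property and scaling give this with a large power of $L$, and force $T_t$ to be Hilbert-Schmidt. After some time, therefore, only $L^\eta$ coordinates matter, with $\eta$ small. In that dimension symmetry makes $\log P_tf$ almost convex, which roughly halves the power. Finitely many repetitions lead to $\sqrt L$.

Section 2 contains the finite-dimensional estimate and two general lemmas. Theorem \ref{T1} and Corollary \ref{C1} are proved in Section 3, and Theorem \ref{T2} in Section 4. The examples are in Section 5.

\section{Estimates for symmetric convolutions}

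Write $\Delta_yf=f(\cdot+y)-f$ and $\si\star f(x)=\int f(x+z)\si(\d z)$. The norm $\|\cdot\|_\var$ is normalized so that mutually singular probability measures have distance $2$. We call $\si$ a \emph{factor} of $\mu$ if $\mu=\si*\pi$ for a probability measure $\pi$. For $L\ge2$, let $\F_L$ be the class of measurable functions with values in $[\e^{-L},1]$. The map $f\mapsto\si\star f$ preserves $\F_L$, and it preserves any uniform bound on $|\Delta_y\log f|$.

We write $\si\sim(Q,\nu)$ if $\nu$ is a symmetric L\'evy measure carried by the unit ball and
$$\hat\si=\e^{-\psi},\qquad\psi(\xi)=\tfrac12\<Q\xi,\xi\>+\int(1-\cos\<\xi,z\>)\nu(\d z).$$
Convolution powers are denoted by $\si^\vv$. Constants $C$ may change from line to line, and never depend on $L$ or $f$.

\begin{prp}\label{P}
Let $\si\sim(Q,\nu)$ on $\R^n$ satisfy $\int\e^{\|z\|}\si(\d z)\le\Theta$. There are $C,\kappa$, depending only on $\Theta$, with the following property. Let $L\ge2$, $\ell\ge1$, $\Lambda\ge\max\{n,L,\ell\}$ and $D=n\log\Lambda$. Let $\|h\|\le1$ and $\Omega\ge1$ be such that
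\begin{equation}\label{hyp}
\|\si*\delta_h-\si\|_\var\le1,\qquad|\<\xi,h\>|\le\Omega\ \text{ whenever }\psi(\xi)\le\kappa D.
\end{equation}
If $f\in\F_L$ and $\log f$ is $\ell$-Lipschitz, then
$$|\Delta_{rh}\log(\si^3\star f)|\le C|r|\big(\sqrt L+D\Omega^2\sqrt\ell\big)+C\Lambda^{-2},\qquad r\in\R.$$
\end{prp}

In the next three lemmas we work under these assumptions. The constants $C$ depend only on $\Theta$, and $\kappa$ is chosen large in terms of them. By mollification we may assume $f\in C_b^\infty$. The function
$$W=\log(\si^2\star f)$$
is $\ell$-Lipschitz with values in $[-L,0]$. We shall use that if $Y,Y'$ are i.i.d.\ and $\E\|Y\|\le C\Lambda$, then
\begin{equation}\label{sb}
\P(\|Y-Y'\|\le1/\Lambda)\ge\e^{-CD}.
\end{equation}
Indeed, a ball of radius $2C\Lambda$ carries half of the law of $Y$ and splits into at most $(C\Lambda^2)^n$ sets of diameter at most $1/\Lambda$, so the Cauchy-Schwarz inequality applies.

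The first lemma says that weighting $\si$ by $\si\star f$ costs only a factor $\e^{CD}$ in Fourier decay, although the weight may be as large as $\e^L$.

\begin{lem}\label{L1}
The probability measure $q(\d z)=\e^{-W(0)}(\si\star f)(z)\si(\d z)$ satisfies
$$\int\|z\|\,q(\d z)\le C\Lambda,\qquad|\hat q(\xi)|\le\e^{CD-\psi(\xi)/2}.$$
\end{lem}

\begin{proof}
Since $q\le\e^L\si$, Jensen's inequality gives $\int\|z\|\d q\le L+\log\Theta$.

Let $X,X'$ be independent with law $\si$. Put $w(z)=|\cos(\<\xi,z\>/2)|$ and $\si'\sim(2Q,2w\nu)$. We claim that
\begin{equation}\label{tilt}
\e^{W(0)}|\hat q(\xi)|=\big|\E f(X+X')\e^{\i\<\xi,X\>}\big|\le\e^{-\psi(\xi)/2}\int f\,\d\si'.
\end{equation}
By removing the small jumps and passing to the weak limit, we may assume that $\nu$ is finite. Let $G,G'$ be the Gaussian parts of $X,X'$. Then $G-G'$ is independent of $G+G'$. The jumps $z_j$ of $X+X'$ form a Poisson process of intensity $2\nu$, and each of them belongs to $X$ with probability $1/2$, independently. Conditioning on $G+G'$ and on the $z_j$, we bound the middle term of \eqref{tilt} by
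$$\e^{-\<Q\xi,\xi\>/4}\,\E\Big[f(X+X')\prod_jw(z_j)\Big]=\exp\Big[-\frac{\<Q\xi,\xi\>}4-2\int(1-w)\d\nu\Big]\int f\,\d\si'.$$
As $2(1-w)\ge1-w^2=(1-\cos\<\xi,z\>)/2$, this proves \eqref{tilt}.

Now $\si^2$ is the convolution of $\si'$ with the law of $Y-Y'$, where $Y,Y'$ are i.i.d.\ with characteristics $(0,(1-w)\nu)$, and $\E\|Y\|^2\le\E\|X\|^2\le2\Theta$. By \eqref{sb} and $\ell\le\Lambda$, we get $\e^{W(0)}\ge\e^{-1-CD}\int f\d\si'$.
\end{proof}

\begin{lem}\label{L2}
For $x\in\R^n$ and $|r|\le1/\Omega$, we have $W(x+rh)+W(x-rh)-2W(x)\ge-CD$.
\end{lem}

\begin{proof}
Translating $f$, we take $x=0$. Let $y=rh$, and let $X,X',Y,Y'$ be independent with law $\si$. Exchanging $X$ and $Y$ and using the Lipschitz bound, we obtain
\begin{align*}
\e^{W(y)+W(-y)}&=\E\big[f(y+Y+X')f(-y+X+Y')\big]\\
&\ge\E\big[f(X+X')f(Y+Y')\e^{-2\ell\|X-Y-y\|}\big]\ge\e^{2W(0)-1}g(y),
\end{align*}
where, with $\zeta\sim N(0,2\ell^2I)$,
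$$g(y)=\iint\e^{-\ell^2\|z-z'-y\|^2}q(\d z)q(\d z')=\E\big[|\hat q(\zeta)|^2\cos\<\zeta,y\>\big].$$
By \eqref{sb}, $g(0)\ge\e^{-CD}$. By \eqref{hyp}, $\cos\<\zeta,y\>\ge1/2$ unless $\psi(\zeta)>\kappa D$. Hence Lemma \ref{L1} gives $g(y)\ge g(0)/2-2\e^{CD-\kappa D}\ge g(0)/4$ for large $\kappa$.
\end{proof}

\begin{lem}\label{L3}
For $r\in\R$, we have $|\Delta_{rh}W|\le C(|r|\sqrt L+n\ell)$.
\end{lem}

\begin{proof}
We first show that at every point $x$,
\begin{equation}\label{HJ}
\<Q\nabla W,\nabla W\>\le L,\qquad\int\big((\Delta_zW)^+\big)^2\nu(\d z)\le L.
\end{equation}
Let $X$ have law $\si^2$, with Gaussian part $G$ and jumps $z_j$. Let $\tilde\E$ be the expectation with weight $f(x+X)\e^{-W(x)}\le\e^L$. By Jensen's inequality, $\tilde\E U\le L+\log\E\e^U$ for integrable $U$.

For $U=\<G,\nabla W(x)\>$, Gaussian integration by parts gives $\tilde\E U=2\<Q\nabla W,\nabla W\>$, while $\log\E\e^U=\<Q\nabla W,\nabla W\>$. This proves the first bound. Next take $U=\sum_ju(z_j)$ with $u(z)=(\Delta_zW(x))^+1_{\{\|z\|>\vv\}}$. The Mecke formula gives $\tilde\E U=2\int u\e^u\d\nu$, while $\log\E\e^U=2\int(\e^u-1)\d\nu$. Since $u\e^u-\e^u+1\ge u^2/2$ for $u\ge0$, the second bound follows as $\vv\to0$.

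Let $\omega$ be the probability density proportional to $\e^{-\|v\|}$, and let $F=\omega\star W$. We have $(\Delta_zW(v))^-=(\Delta_{-z}W(v+z))^+$, and $\omega(v-z)\le\e\,\omega(v)$ for $\|z\|\le1$. Since $\nu$ is symmetric, \eqref{HJ} and Jensen's inequality give
$$\<Q\nabla F,\nabla F\>+\int(\Delta_zF)^2\nu(\d z)\le(2+\e)L\le5L.$$
By the Poincar\'e inequality for infinitely divisible laws \cite{Ch}, the variance of a function under $\si$ is at most the $\si$-integral of the expression on the left. So $F(x+\cdot)$ has variance at most $5L$ for every $x$.

By \eqref{hyp} there are $Y,Y'$ with law $\si$ and $\P(Y+h=Y')\ge1/2$. On this event, with $\bar F=\si\star F$,
$$|\Delta_h\bar F(x)|\le|F(x+h+Y)-\bar F(x+h)|+|F(x+Y')-\bar F(x)|.$$
Taking expectations gives $|\Delta_h\bar F|\le4\sqrt{5L}$. Finally, $|\bar F-W|\le\ell(n+\Theta)$ because $\int\|v\|\omega(v)\d v=n$. The assertion follows for integer $r$, and then for all $r$ since $W$ is $\ell$-Lipschitz.
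\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
Put $K=\sqrt L+D\Omega^2\sqrt\ell$ and $N=\lceil\Omega\sqrt\ell\rceil$. For $1/(2\Omega)\le|r|\le1/\Omega$, Lemmas \ref{L2} and \ref{L3} give
$$N\Delta_{rh}W-CDN^2\le\Delta_{Nrh}W\le C(N\sqrt L/\Omega+n\ell).$$
Thus $\Delta_{rh}W\le CK/\Omega$. Every real $r$ is a sum of at most $C(1+\Omega|r|)$ such numbers, so
\begin{equation}\label{coarse}
|\Delta_{rh}W|\le CK(|r|+1/\Omega),\qquad r\in\R.
\end{equation}

The third convolution removes the term $1/\Omega$. Let $V=\log(\si^3\star f)$. By translation, and by changing the sign of $r$, it suffices to bound $V(rh)-V(0)$ from below. Lemma \ref{L1}, with $\si\star f$ in place of $f$, applies to $q=\e^{W-V(0)}\si$. Let $\tilde q$ be the density of $q*N(0,\Lambda^{-8}I)$, and let $\Phi(r)=\int W(z+rh)\tilde q(z)\d z$. By Jensen's inequality and $\ell\sqrt n\,\Lambda^{-4}\le\Lambda^{-2}$,
\begin{equation}\label{Je}
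V(rh)-V(0)\ge\int\Delta_{rh}W\,\d q\ge\Phi(r)-\Phi(0)-2\Lambda^{-2}.
\end{equation}
Fix a real Schwartz function $k$ on $\R$ with $\hat k=1$ on $[-1,1]$, and put $\Phi_1(r)=\int\Phi(r+v/\Omega)k(v)\d v$. By \eqref{coarse},
$$|\Phi_1'(r)|\le\Omega\int|\Phi(r+v/\Omega)-\Phi(r)|\,|k'(v)|\,\d v\le CK.$$
Moreover, $\Phi(r)-\Phi_1(r)=\int W(z+rh)\chi(z)\d z$, where
$$\chi=\tilde q-\int\tilde q(\cdot-vh/\Omega)k(v)\d v,\qquad\hat\chi(\xi)=\hat q(\xi)\,\e^{-\Lambda^{-8}\|\xi\|^2/2}\big(1-\hat k(\<\xi,h\>/\Omega)\big).$$
By \eqref{hyp}, $\hat\chi$ vanishes where $\psi\le\kappa D$. So Lemma \ref{L1} and Fourier inversion give $\|\chi\|_\infty\le\e^{CD-\kappa D/2}$. Also $\int\|z\||\chi(z)|\d z\le C\Lambda$. Splitting the integral at $\|z\|=\Lambda^4$, we find for large $\kappa$ that
$$\|\chi\|_{L^1}\le(2\Lambda^4)^n\e^{CD-\kappa D/2}+C\Lambda^{-3}\le C\Lambda^{-3}.$$
Since $|W|\le\Lambda$, it follows that $|\Phi-\Phi_1|\le C\Lambda^{-2}$. Now \eqref{Je} gives $V(rh)-V(0)\ge-CK|r|-C\Lambda^{-2}$.
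\end{proof}

To pass from differences to derivatives we need a rough second order bound.

\begin{lem}\label{L4}
Let $\si\sim(Q,\nu)$ on $\H$, and let $U\subset\H$, $b\in(0,1)$ and $p>0$. Suppose that for each $\vv\in(0,1]$ there is $C$ such that
\begin{equation}\label{Ho}
|\Delta_{ry}(\si^\vv\star f)|\le C|r|^b\,\si^\vv\star f,\qquad y\in U,\ L\ge2,\ f\in\F_L,\ |r|\le L^{-p}/C.
\end{equation}
Then for $f\in\F_L$ the function $u=\si\star f$ is $C^2$ along each $y\in U$, and $|\partial_y^ju|\le CL^{jp}u$ for $j=1,2$.
\end{lem}

\begin{proof}
If $|g|\le f\in\F_L$, then $(g+2f)/3\in\F_{L+2}$. Hence, with a larger $C$, \eqref{Ho} remains true with $g$ in place of $f$ on the left side. Apply this $k=\lceil3/b\rceil$ times with $\vv=1/k$. Since differences commute with convolutions, we get $|\Delta_{ry}^ku|\le C|r|^3u$ for $|r|\le r_0:=L^{-p}/C$.

Thus $w(r)=u(x+rr_0y)/u(x)$ is continuous and bounded by $C$ on $[-1,1]$, and its $k$-th modulus of smoothness is at most $Cr^3$. By Marchaud's inequalities \cite[Chapters 2 and 6]{DL}, these properties imply $w\in C^2[-1,1]$ and $\|w\|_{C^2}\le C$.
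\end{proof}

The last lemma reduces \eqref{H1} to a gradient estimate. Its final step, the integration of an entropy-gradient bound, is taken from \cite{ATW}.

\begin{lem}\label{L5}
Suppose that for all $L\ge2$ and $f\in\F_L$, the function $\log P_tf$ is differentiable along lines and $K\sqrt L$-Lipschitz. Then \eqref{H1} holds, with $C_t$ a universal multiple of $K^2$.
\end{lem}

\begin{proof}
Fix $x$ and a unit vector $h$. Then $f\mapsto\partial_hP_tf(x)$ is a bounded linear functional on $\B_b(\H)$ which vanishes on constants. If $P_t1_B(x)\le p$ with $0<p\le1$, the hypothesis for $f=(1_B+p)/2$ gives
$$|\partial_hP_t1_B(x)|\le2Kp\sqrt{\log(\e^2/p)}.$$
So the functional is a measure, absolutely continuous with respect to $P_t(x,\cdot)$, and its density $\rho$ has mean zero. Taking $B=\{\pm\rho>r\}$ shows that $P_t1_B(x)\le\exp[2-r^2/(4K^2)]$. Hence $P_t\e^{\lambda\rho}(x)\le\e^{C_t\lambda^2/2}$ for all $\lambda\in\R$, with $C_t$ as stated. By Young's entropy inequality and homogeneity, for all $h\in\H$ and $\delta>0$,
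\begin{equation}\label{EG}
|\partial_hP_tf|\le\delta\big\{P_t(f\log f)-P_tf\log P_tf\big\}+\frac{C_t\|h\|^2}{2\delta}P_tf.
\end{equation}
We may assume $\inf f>0$. Put $\beta=1+(\alpha-1)r$ for $r\in[0,1]$. Applying \eqref{EG} to $f^\beta$ with $\delta=(\alpha-1)/\beta$, we obtain
$$\frac{\d}{\d r}\Big\{\frac\alpha\beta\log P_tf^\beta(x+r(y-x))\Big\}\ge-\frac{\alpha C_t\|x-y\|^2}{2(\alpha-1)}.$$
Integration over $[0,1]$ gives \eqref{H1}.
\end{proof}

\section{Proofs of Theorem \ref{T1} and Corollary \ref{C1}}

The implications $(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$ do not use (H). The first is trivial. For the second, apply \eqref{H2} to $f^{1/\alpha}$ and use $P_t\log f\le\alpha\log P_tf^{1/\alpha}$. Finally, \eqref{LH} bounds the relative entropy of $P_t(x,\cdot)$ with respect to $P_t(y,\cdot)$, so Pinsker's inequality yields
\begin{equation}\label{Pi}
\|P_t(x,\cdot)-P_t(y,\cdot)\|_\var\le C\|x-y\|.
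\end{equation}

It remains to prove the last assertion of the theorem, which implies $(1)\Rightarrow(2)$. Assume (H), let $P_{t_0}$ be strong Feller, and put $s=2t_0$. Replacing $c$ by a power of $c$, we may assume that $m:=\log_2(1/c)\ge1$.

\begin{lem}\label{L6}
There are $\si\sim(Q,\nu)$ and $\vv_0>0$ such that $\si^3$ is a factor of $\mu_s$ and
\begin{equation}\label{TV}
\|\si^{1/N}*\delta_{T_sh}-\si^{1/N}\|_\var\le1,\qquad N\in\mathbb N,\ \|h\|\le\vv_0N^{-m}.
\end{equation}
Moreover, $T_s$ is Hilbert-Schmidt, and the exponent $\psi$ of $\si$ satisfies
\begin{equation}\label{Ob}
\|T_s^*\xi\|\le C(1+\psi(\xi))^m,\qquad\xi\in\H.
\end{equation}
\end{lem}

\begin{proof}
Restricting $M_s^0$ to the unit ball preserves \eqref{HH}; call the result $M^0$. Let $\nu$ be one third of the minimum of $M^0$ and its reflection. Then $\nu\ge cM^0/3$, and for $\si\sim(R_s/3,\nu)$ the measure $\si^3$ is a factor of $\mu_s$.

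A product of two strong Feller kernels is continuous in total variation \cite[Chapter IX, Theorem 18]{DM}. Thus $\|\mu_s*\delta_{T_sh}-\mu_s\|_\var\to0$ as $h\to0$. Write $\mu_s=\lambda*\pi$, where $\pi$ is compound Poisson with L\'evy measure $M_s-M^0$. Since $\pi(\{0\})>0$, we have $\lambda\ll\mu_s$. Approximating the density in $L^1(\mu_s)$ by bounded Lipschitz functions, we see that $\lambda$ has the same continuity property. So there is $\vv>0$ with $\|\lambda*\delta_{T_sh}-\lambda\|_\var\le1$ for $\|h\|\le\vv$.

Let $j$ be the least integer with $2^j\ge3N/c$. The image of $\lambda$ under $z\mapsto c^jz$ has Gaussian covariance $c^{2j}R_s\le R_s/(3N)$ and, by scaling, L\'evy measure at most $2^{-j}M^0\le\nu/N$. It is therefore a factor of $\si^{1/N}$. Since $c^j=2^{-jm}\ge(c/(6N))^m$, this proves \eqref{TV}.

If $\vv_0N^{-m}\|T_s^*\xi\|\ge4$, there is an admissible $h$ with $\e^{\i\<\xi,T_sh\>}=-1$, and \eqref{TV} gives $2\e^{-\psi(\xi)/N}\le1$. This proves \eqref{Ob}. Finally, $\psi(\xi)\le\<S\xi,\xi\>/2$, where $S$ is the covariance operator of $\si$, which is of trace class. By \eqref{Ob} and homogeneity, $T_sT_s^*\le CS$.
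\end{proof}

We next obtain a polynomial bound. Convolution roots are a known source of smoothness for stable measures \cite{Bog}, and repeated convolution is known to give moments of logarithmic derivatives \cite{Bob}. Here we use the Bernoulli splitting behind Mineka's coupling, as in \cite{SW}.

\begin{lem}\label{L7}
For $f\in\F_L$ the function $P_sf$ is $C^2$ along lines, and
$$|\partial_h^j\log P_sf|\le CL^{2mj},\qquad\|h\|\le1,\ j=1,2.$$
\end{lem}

\begin{proof}
Since $\si$ is a factor of $\mu_s$, by \eqref{Me} and Lemma \ref{L4} it suffices to verify \eqref{Ho} for $U=\{T_sh:\|h\|\le1\}$, $b=1/(4m)$ and $p=2m$.

Fix $\vv\in(0,1]$. Let $y\in rU$ with $|r|$ small. By \eqref{TV} there is an integer $N\ge|r|^{-1/m}/C$ for which $\tau=\si^{\vv/N}$ satisfies $\|\tau*\delta_y-\tau\|_\var\le1$. The measure $\tau'=\tau\wedge(\tau*\delta_{-y})$ has mass at least $1/2$, and $\tau\ge\tau'*(\delta_0+\delta_y)/2$. Consequently $\si^\vv=\tau^N$ is the law of $Y+By$, where $K$ is binomial with parameters $N$ and $\tau'(\H)$, and given $(Y,K)$ the variable $B$ is binomial with parameters $K$ and $1/2$. Shifting the index in the binomial sum gives
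$$\Delta_y(\si^\vv\star f)(x)=\E\Big[f(x+Y+By)\frac{2B-K-1}{K-B+1}\Big]+\E\big[2^{-K}f(x+Y+(K+1)y)\big].$$
The fraction has modulus at most $N+1$. It has modulus at most $CN^{-1/4}$ on $\{K\ge N/4,\ |2B-K|\le K^{3/4}\}$, and by Hoeffding's inequality the complement of this event has probability at most $C\e^{-\sqrt N/C}$. Since $\E2^{-K}\le(3/4)^N$, we get
$$|\Delta_y(\si^\vv\star f)|\le CN^{-1/4}\si^\vv\star f+C\e^{-\sqrt N/C}.$$
If $|r|$ is at most a small multiple of $L^{-2m}$, then $\sqrt N$ exceeds a large multiple of $L$. The last term is then absorbed by the first, because $\si^\vv\star f\ge\e^{-L}$.
\end{proof}

Say that \emph{$t$ has exponent $\beta$} if there is $C$ such that $\log P_tf$ is $CL^\beta$-Lipschitz for all $L\ge2$ and $f\in\F_L$.

\begin{prp}\label{P2}
There is an integer $k$, depending only on $m$, such that if $t$ has exponent $\beta\in[1/2,2m]$, then $t+(k+1)s$ has exponent $\beta'=\max\{1/2,\ \beta/2+1/8\}$.
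\end{prp}

\begin{proof}
Put $\eta=1/(16(1+2m))$ and $k=\lceil2(10m+1)/\eta\rceil$. The $j$-th singular value of $T_s$ is $O(j^{-1/2})$, so that of $T_{ks}=T_s^k$ is $O(j^{-k/2})$. Hence there is an orthogonal projection $\Pi$ of rank $n$, with $1\le n\le2L^\eta$, such that
$$\|T_{ks}(I-\Pi)\|\le CL^{-10m-1}.$$

Let $f\in\F_L$, $x_0\in\H$ and $g=P_{t+ks}f(x_0+\cdot)$. By \eqref{Me},
$$|\log g(z)-\log g(z')|\le CL^\beta\|T_{ks}(z-z')\|.$$
In particular, $|\log g(z)-\log g(\Pi z)|\le CL^{-8m-1}\|z\|$. Since $\nu$ has bounded support, $\int\e^{\|z\|}\si^3(\d z)<\infty$ by \cite{dA}, and the same holds for $\si$. As in Lemma \ref{L1}, every probability measure bounded by $\e^L\si^3$ has first moment at most $CL$. Apply Jensen's inequality to $\si^3$ weighted by $g(y+\cdot)$, and then by $g(\Pi(y+\cdot))$. This gives
\begin{equation}\label{app}
\big|\log(\si^3\star g)(y)-\log(\si^3\star(g\circ\Pi))(y)\big|\le CL^{-8m},\qquad\|y\|\le1.
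\end{equation}

Let $\|h\|\le\vv_0$, with $\vv_0$ decreased so that $\|T_sh\|\le1$. We use Proposition \ref{P} on $\Pi\H$ for the image of $\si$, the restriction of $g$ and the vector $\Pi T_sh$, with $\ell=CL^\beta$ and $\Lambda=CL^{4m}$. By \eqref{TV} and \eqref{Ob}, condition \eqref{hyp} holds with $\Omega=CD^m$. Since $D\le CL^{2\eta}$, we have $D\Omega^2\le CL^{1/8}$. As $x_0$ is arbitrary, the proposition and \eqref{app} give
$$|\Delta_{rT_sh}\log(\si^3\star P_{t+ks}f)|\le C|r|L^{\beta'}+CL^{-8m},\qquad|r|\le1.$$
Because $\si^3$ is a factor of $\mu_s$, the same bound holds for $|\Delta_{rh}V|$, where $V=\log P_s(P_{t+ks}f)$. By Lemma \ref{L7}, $|\partial_h^2V|\le CL^{4m}$. Taylor's formula with $r=L^{-4m}$ now yields $|\partial_hV|\le CL^{\beta'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{L7}, $s$ has exponent $2m$. The map $\beta\mapsto\beta/2+1/8$ contracts to $1/4$. So after a number of applications of Proposition \ref{P2} that depends only on $m$, we reach a time $N_0t_0$ with exponent $1/2$. By the semigroup property, all later times also have exponent $1/2$. Lemma \ref{L5} gives \eqref{H1}.
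\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Write $\mu_t=N(0,R_t)*\mu_t'$. First apply Theorem \ref{T0} to the Gaussian factor and the displacement $x-y-h$. Then apply \eqref{H1} to $\mu_t'$, the displacement $h$ and the function $(N(0,R_t)\star f^\alpha)^{1/\alpha}$. The two exponents add. For the last assertion take $h=x-y$, respectively $h=\vv(x-y)$ with small $\vv>0$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

The sufficiency of (6) rests on the following statement about a single law.

\begin{prp}\label{P3}
Let $\mu$ be a centered infinitely divisible law on $\R^d$, with Gaussian covariance $Q$ and a L\'evy measure $\nu$, not necessarily symmetric, carried by $\{\|z\|\le\varrho\}$. Suppose that $-\log|\hat\mu(\xi)|/\log\|\xi\|\to\infty$ as $\|\xi\|\to\infty$, and that for some $c_0>0$,
\begin{equation}\label{Co2}
\<Q\theta,\theta\>+\int(\<\theta,z\>^+)^2\nu(\d z)\ge2c_0\|\theta\|^2,\qquad\theta\in\R^d.
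\end{equation}
Then $\mu$ has a positive density $p$, and for every $\beta>1$ there is $C$ such that
$$J(h):=\int p(x-h)^\beta p(x)^{1-\beta}\d x\le\e^{C\|h\|^2},\qquad h\in\R^d.$$
\end{prp}

\begin{proof}
Each $\mu^\vv$ has a density $p_\vv$ with bounded derivatives of all orders. The constants $C$ below may depend on $\vv$.

(a) We first show that $p_\vv>0$. Let $S$ be the closed additive semigroup generated by $Q\R^d$ and the support of $\nu$. By \eqref{Co2}, $S$ generates $\R^d$ as a convex cone. So for $z\in S$ we have $-z=\sum a_iz_i$ with $a_i\ge0$ and $z_i\in S$. By Dirichlet's theorem there are integers $N\ge1$ for which all $Na_i$ are arbitrarily close to integers. Hence $-z=(N-1)z+\sum Na_iz_i$ belongs to $S$, and $S$ is a closed group.

If $S\ne\R^d$, some $\xi\ne0$ satisfies $\<\xi,S\>\subset2\pi\mathbb Z$. Then $|\hat\mu(j\xi)|=1$ for all integers $j$, which is impossible. The support of $\mu^{\vv/2}$ is invariant under translations by $S=\R^d$, so $p_\vv=p_{\vv/2}*\mu^{\vv/2}>0$ everywhere.

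(b) Next we prove
\begin{equation}\label{low}
p_\vv(y)\ge\e^{-C(1+\|y\|^2)}.
\end{equation}
Let $\Pi$ be the orthogonal projection onto $\ker Q$. By \eqref{Co2} there is $\eta>0$ with $\nu(\<u,z\>>\eta)\ge\eta$ for all unit vectors $u\in\ker Q$. Let $z_1,z_2,\dots$ be i.i.d.\ with law proportional to $\nu$ on $\{\|z\|>\eta\}$. (If $\ker Q=\{0\}$, no jumps are needed.) While $\|\Pi(y-z_1-\dots-z_j)\|>\varrho^2/\eta$, the next jump reduces this distance by at least $\eta/2$ with probability at least $1/C$. Thus for some $j\le C(1+\|y\|)$ the distance is at most $\varrho^2/\eta$ with probability at least $\e^{-C(1+\|y\|)}$.

Under $\mu^{\vv/2}$, exactly $j$ such jumps occur with probability at least $\e^{-C(1+j^2)}$. The remaining component of $y-\sum z_i$ lies in $Q\R^d$ and has norm at most $C(1+\|y\|)$. The Gaussian part is within distance $1$ of it with probability at least $\e^{-C(1+\|y\|^2)}$. The drift and the small jumps are bounded by $C$ with probability at least $1/2$. Hence $\mu^{\vv/2}(B(y,C))\ge\e^{-C(1+\|y\|^2)}$, and (a) gives \eqref{low}.

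(c) Let $\varphi(\theta)=\log\int\e^{\<\theta,z\>}\mu(\d z)$, and let $I$ be its Legendre transform. With $u=\<\theta,z\>$, put
$$\mathcal E(\theta)=\<\theta,\nabla\varphi(\theta)\>-\varphi(\theta)=\tfrac12\<Q\theta,\theta\>+\int(u\e^u-\e^u+1)\,\d\nu.$$
By \eqref{Co2}, both $\varphi$ and $\mathcal E$ are at least $c_0\|\theta\|^2$, and $\nabla\varphi$ is a diffeomorphism of $\R^d$. For $x=\nabla\varphi(\theta)$ we have $I(x)=\mathcal E(\theta)$ and $\nabla I(x)=\theta$. The function $\e^u-1-u$ is at most $u\e^u-\e^u+1$ for $u\ge0$, and at most $u^2/2$ for $u\le0$. So $\varphi\le C_0\mathcal E$, and after enlarging $C_0$,
\begin{equation}\label{I}
\|\nabla I\|\le C_0\sqrt I,\qquad\<x,\nabla I(x)\>\le C_0I(x),\qquad I(x)\ge\|x\|-C_0.
\end{equation}
Also, for every $a>1$, splitting at $u=a$ gives
$$v(\theta):={\rm Tr}\,Q+\int\|z\|^2\e^u\d\nu\le C\e^a+\frac{\varrho^2}{a-1}\mathcal E(\theta).$$
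Therefore $v$ and $\|\theta\|\sqrt v$ are $o(\mathcal E(\theta))$ as $\|\theta\|\to\infty$.

We claim that for every $\delta>0$ there is $C$ with
\begin{equation}\label{two}
p\ge C^{-1}\e^{-(1+\delta)I},\qquad p+\|\nabla p\|+\|\nabla^2p\|\le C\e^{-(1-\delta)I}.
\end{equation}
The exponential Chebyshev inequality gives $\mu(B(x,1))\le\e^{-I(x)+\|\nabla I(x)\|}$. Since all derivatives of $p$ are bounded, interpolation gives $\|p\|_{C^2(B(x,1))}\le C\mu(B(x,1))^{1-\delta/2}$. With \eqref{I}, this proves the upper bound.

For the lower bound let $\theta=\nabla I(x/(1-\vv))$. The law proportional to $\e^{\<\theta,z\>}\mu^{1-\vv}(\d z)$ has mean $x$ and total variance at most $v=v(\theta)$. Hence
$$\mu^{1-\vv}\big(B(x,\sqrt{2v})\big)\ge\tfrac12\exp\big[-(1-\vv)\mathcal E(\theta)-\|\theta\|\sqrt{2v}\big].$$
By \eqref{low} and $p=p_\vv*\mu^{1-\vv}$, we get $p(x)\ge C^{-1}\e^{-\mathcal E(\theta)}$. By \eqref{I}, $\mathcal E(\theta)=I(x/(1-\vv))\le(1-\vv)^{-C_0}I(x)$. Choosing $\vv$ small proves \eqref{two}.

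(d) Since $\sqrt I$ is Lipschitz, $I(x-h)\ge(1-\delta)I(x)-C\|h\|^2$. For small $\delta$, \eqref{two} shows that the integrand of $J$ and its first two derivatives in $h$ are bounded by $C\e^{C\|h\|^2-I(x)/2}$. Thus $J\in C^2$ and $J(h)\le C\e^{C\|h\|^2}$. By Jensen's inequality $J\ge1=J(0)$, so $J(h)\le1+C\|h\|^2$ for $\|h\|\le1$. These two bounds prove the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We already know that $(5)\Rightarrow(3)\Rightarrow(4)$.

$(4)\Rightarrow(6)$. Since $T_t$ is invertible, \eqref{Pi} gives $\|\xi\||\hat\mu_t(\xi)|\le C$ for each $t>0$. Hence for every $N$ there is $C$ with
$$\psi_t(\xi)=\sum_{j=0}^{N-1}\psi_{t/N}(T^*_{jt/N}\xi)\ge N\log\|\xi\|-C,$$
which proves \eqref{HW}. Suppose that \eqref{Co} fails for a unit vector $\xi$, and let $Y=\<\xi,X\>$ with $X$ of law $\mu_t$. Then $Y$ has no Gaussian part and no positive jumps, so $\log\E\e^{\theta Y}=o(\theta^2)$ as $\theta\to+\infty$. Hence $r^{-2}\log\P(Y>r)\to-\infty$. Use \eqref{LH} with $y=0$, $T_tx=2r\xi$ and $f=1+\e^{Kr^2}1_{\{\<\xi,\cdot\>>r\}}$. This gives $Kr^2/2\le\log2+Cr^2$ for large $r$, with $C$ independent of $K$, which is absurd for large $K$.

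$(6)\Rightarrow(5)$. Let $Q=R_t$, and let $\nu$ be the restriction of $M_t$ to $\{\|z\|\le\varrho\}$. By \eqref{Co} and compactness of the unit sphere, \eqref{Co2} holds for large $\varrho$. The truncation changes $\psi_t$ by a bounded amount, so Proposition \ref{P3} applies with $\beta=\alpha/(\alpha-1)$. By H\"older's inequality, $(\mu\star f(x+h))^\alpha\le J(h)^{\alpha-1}\mu\star f^\alpha(x)$. As $\mu$ is a factor of $\mu_t$, Jensen's inequality gives \eqref{H2}.

Finally, let $M$ be balanced in the unit ball. It remains to show that \eqref{HW} implies \eqref{H1}. Construct $\si$ from $\mu_t$ as in the first paragraph of the proof of Lemma \ref{L6}, which uses only balance. Then $\si^3$ is a factor of $\mu_t$, and $\psi(\xi)/\log\|\xi\|\to\infty$.

Fix $\vv\in(0,1]$ and let $\ell\ge\sqrt L$. Apply Proposition \ref{P} to $\si^{\vv/3}$ with $n=d$ and $\Lambda=d\ell^2$. Condition \eqref{hyp} holds for all $h$ in a fixed ball, with $\Omega=C\ell^{1/20}$. So if $f\in\F_L$ and $\log f$ is $\ell$-Lipschitz, then
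\begin{equation}\label{fd}
|\Delta_y\log(\si^\vv\star f)|\le C\|y\|(\sqrt L+\ell^{2/3})+C\ell^{-4},\qquad y\in\R^d.
\end{equation}

Now let $f\in\F_L$ be arbitrary, and let $\omega_\ell$ be the probability density proportional to $\e^{-\ell\|z\|}$. Put $u=\si^\vv\star f$ and $u_\ell=\omega_\ell\star u$. Since $\log(\omega_\ell\star f)$ is $\ell$-Lipschitz, \eqref{fd} bounds $\Delta_y\log u_\ell$. For $\ell\ge CL$ it follows that $\log u_\ell$ and $\log u_{2\ell}$ are both within $C\ell^{-1/3}$ of $\log(\omega_\ell\star\omega_{2\ell}\star u)$. As $u$ is continuous, summing over $\ell,2\ell,4\ell,\dots$ gives $|\log u-\log u_\ell|\le C\ell^{-1/3}$. Taking $\ell=1/\|y\|$, we obtain
$$|\Delta_y\log u|\le C\|y\|^{1/3},\qquad\|y\|\le1/(CL).$$

By Lemma \ref{L4} with $p=1$, for every $f\in\F_L$ the function $\log(\si\star f)$ is $CL$-Lipschitz, and its second derivatives along unit vectors are at most $CL^2$. Combine this with \eqref{fd} for $\vv=1$ and $\|y\|=L^{-2}$. We see that convolution with $\si$ turns a Lipschitz constant $\ell\ge\sqrt L$ of $\log f$ into $C(\sqrt L+\ell^{2/3})$. Hence $\log(\si^2\star f)$ is $CL^{2/3}$-Lipschitz, and $\log(\si^3\star f)$ is $C\sqrt L$-Lipschitz. Lemma \ref{L5} completes the proof.
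\end{proof}

\section{Examples}

In Examples \ref{E1} and \ref{E3} we take $\H=\R$ and $A=R=0$.

\begin{exa}[Both parts of (H) are needed]\label{E1}
The measure $M(\d z)=z^{-1-\gamma}1_{\{z>0\}}\d z$, with $\gamma\in(0,2)$, satisfies scaling, but \eqref{Co} fails at $\xi=-1$. The measure $M(\d z)=|z|^{-1}\e^{-|z|}\d z$ is symmetric and satisfies scaling with $1$ in place of $2$, but $\psi_t(\xi)=t\log(1+\xi^2)$ violates \eqref{HW}. In both cases every $\mu_t$ has a density, so statement (1) holds. By Theorem \ref{T2}, statements (2)--(4) fail.
\end{exa}

\begin{exa}[The equivalence fails at a fixed time]
Let $\H=\R\oplus\bigoplus_{j\ge1}L^2(0,1)$. Let $T_t$ be the identity on $\R$ and the shift $g\mapsto g(\cdot+t)1_{(0,1-t)}$ on each other summand. Take independent Brownian motions $W^j$ and an independent $\gamma/2$-stable subordinator $S$, with $\gamma\in(0,1)$. Then
$$Z_t=\big(W^0_{S_t},\ (2^{-j}W^j_{S_t}1_{(0,1)})_{j\ge1}\big)$$
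is symmetric and $\gamma$-stable, so (H) holds.

At time $1$ the first coordinate of the solution is $x_0+W^0_{S_1}$, and the others are the functions $r\mapsto2^{-j}(W^j_{S_1}-W^j_{S_r})$. The latter determine every $W^j_{S_1}$ with $j\ge1$, and hence $S_1$ by the law of large numbers. Given these coordinates, the first one has law $N(x_0,S_1)$. Thus $P_1$ is strong Feller. However, for $\beta>1$ and $x_0\ne0$,
$$\int\Big(\frac{\d P_1(x,\cdot)}{\d P_1(0,\cdot)}\Big)^\beta\d P_1(0,\cdot)=\E\exp\Big[\frac{\beta(\beta-1)x_0^2}{2S_1}\Big]=\infty,$$
because $-\log\P(S_1<\vv)$ is of order $\vv^{-\gamma/(2-\gamma)}=o(1/\vv)$. By duality, $P_1$ satisfies no Harnack inequality with a power and a finite constant between $x$ and $0$.
\end{exa}

\begin{exa}[Without balance, (6) does not imply (2)]\label{E3}
Let $\vv_1>0$ be small and $\vv_{n+1}=\exp(-\vv_n^{-5/4})$. Let $U_n$ be the uniform law on $[-2\vv_n,-\vv_n]$, and let $Z$ be centered with
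$$M=\delta_1+\sum_{n\ge1}\vv_n^{-3/2}U_n.$$
For $\vv_n^{-1}\le|\xi|\le\vv_{n+1}^{-1}$ we have $C\psi_1(\xi)\ge\vv_n^{-3/2}\ge(\log|\xi|)^{6/5}$. There are jumps of both signs, so (6) holds.

Suppose that \eqref{H1} holds at $t=1$. Taking $\alpha=1+\delta|x-y|$ and letting $x\to y=0$ gives \eqref{EG} at $0$ for smooth $f$. Optimizing in $\delta$, we get
\begin{equation}\label{RL}
\mu_1(f')^2\le C\mu_1(f)\big\{\mu_1(f\log f)-\mu_1(f)\log\mu_1(f)\big\}.
\end{equation}
Put $\theta=3\vv_n^{-1}\log(1/\vv_n)$ and $\xi=2\pi\lceil\vv_{n+1}^{-1/4}\rceil$. The law $\tilde\mu=\e^{\theta z}\mu_1/\mu_1(\e^{\theta z})$ has L\'evy measure $\e^{\theta z}M$. It satisfies $\tilde\mu(|z|)\le C\e^\theta$ and
$$-\log|\tilde\mu(\e^{\i\xi z})|\le2\sum_{j\le n}\vv_j^{-3/2}\e^{-\theta\vv_j}+2\xi^2\sum_{j>n}\vv_j^{1/2}\le C.$$
By truncation, \eqref{RL} applies to $f(z)=(2+\cos(\xi z+\phi))\e^{\theta z}/\mu_1(\e^{\theta z})$. Its right side is at most $C\e^{2\theta}$, while $|\mu_1(f')|\ge\xi/C-3\theta$ for a suitable phase $\phi$. Hence $\xi\le C\e^\theta$. This is false for large $n$, since $\log\xi\ge\vv_n^{-5/4}/4$.
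\end{exa}

\begin{thebibliography}{99}
\bibitem{dA} A. de Acosta, \emph{Exponential moments of vector valued random series and triangular arrays,} Ann. Probab. 8(1980), 381--389.

\bibitem{ATW} M. Arnaudon, A. Thalmaier, F.-Y. Wang, \emph{Gradient estimates and Harnack inequalities on non-compact Riemannian manifolds,} Stoch. Proc. Appl. 119(2009), 3653--3670.

\bibitem{Bob} S. G. Bobkov, \emph{Moments of the scores,} IEEE Trans. Inform. Theory 65(2019), 5294--5301.

\bibitem{Bog} V. I. Bogachev, \emph{Differentiable Measures and the Malliavin Calculus,} Amer. Math. Soc., 2010.

\bibitem{Bo} A. Bondi, \emph{Smoothing effect and derivative formulas for Ornstein-Uhlenbeck processes driven by subordinated cylindrical Brownian noises,} arXiv:2101.06493.

\bibitem{Ch} L. H. Y. Chen, \emph{Poincar\'e-type inequalities via stochastic integrals,} Z. Wahrsch. Verw. Gebiete 69(1985), 251--277.

\bibitem{CW} S. Chen, J. Wang, \emph{Harnack inequalities for multidimensional SDEs driven by $\alpha$-stable processes,} arXiv:2612.21647.

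\bibitem{DM} C. Dellacherie, P.-A. Meyer, \emph{Probabilit\'es et potentiel, Chapitres IX \`a XI,} Hermann, 1983.

\bibitem{DL} R. A. DeVore, G. G. Lorentz, \emph{Constructive Approximation,} Springer, 1993.

\bibitem{GRW} M. Gordina, M. R\"ockner, F.-Y. Wang, \emph{Dimension-independent Harnack inequalities for subordinated semigroups,} Potential Anal. 34(2011), 293--307.

\bibitem{Ha} R. S. Hamilton, \emph{A matrix Harnack estimate for the heat equation,} Comm. Anal. Geom. 1(1993), 113--126.

\bibitem{HW} P. Hartman, A. Wintner, \emph{On the infinitesimal generators of integral convolutions,} Amer. J. Math. 64(1942), 273--298.

\bibitem{ORW} S.-X. Ouyang, M. R\"ockner, F.-Y. Wang, \emph{Harnack inequalities and applications for Ornstein-Uhlenbeck semigroups with jump,} Potential Anal. 36(2012), 301--315; arXiv:0908.2889.

\bibitem{PZ} E. Priola, J. Zabczyk, \emph{Structural properties of semilinear SPDEs driven by cylindrical stable processes,} Probab. Theory Related Fields 149(2011), 97--137.

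\bibitem{RW03} M. R\"ockner, F.-Y. Wang, \emph{Harnack and functional inequalities for generalized Mehler semigroups,} J. Funct. Anal. 203(2003), 237--261.

\bibitem{SW} R. L. Schilling, J. Wang, \emph{On the coupling property and the Liouville theorem for Ornstein-Uhlenbeck processes,} J. Evol. Equ. 12(2012), 119--140.

\bibitem{W97} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities on noncompact Riemannian manifolds,} Probab. Theory Related Fields 109(1997), 417--424.

\bibitem{W14} F.-Y. Wang, \emph{Derivative formula and Harnack inequality for linear SDEs driven by L\'evy processes,} arXiv:1104.5531.

\bibitem{WW} F.-Y. Wang, J. Wang, \emph{Harnack inequalities for stochastic equations driven by L\'evy noise,} J. Math. Anal. Appl. 410(2014), 513--523.

\bibitem{JW} J. Wang, \emph{Harnack inequalities for Ornstein-Uhlenbeck processes driven by L\'evy processes,} Statist. Probab. Lett. 81(2011), 1436--1444.

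\bibitem{WZ} L. Wang, X. Zhang, \emph{Harnack inequalities for SDEs driven by cylindrical $\alpha$-stable processes,} Potential Anal. 42(2015), 657--669.
\end{thebibliography}
\end{document}
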